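\documentclass[letterpaper,aps,prl,floatfix,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{times}

\begin{document}

\title{An Upper Bound on Connected-Sea Partons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The light antiquarks of the nucleon consist of a connected sea (CS) and a disconnected sea (DS). Existing separations of the two assume that the DS has the shape of the strange sea. We dispense with this assumption. For any strange quark mass, we show that the DS of each light flavor is $\bar d/2+\bar u/8+w$, where $w$ is a sum of non-negative Fock-space densities with known weights. All states with one light pair have positive weight, and no weight is negative when three sea flavors are degenerate. In these cases $\bar u^{cs}+\bar d^{cs}\le\frac34\bar u$ at every $x$, and the bound is optimal. At physical masses, a violation can come only from Pauli-forbidden states with two or more light pairs. It is suppressed both by the strange--light mass difference and by $1/N_c$, although we do not prove that it is absent. Up to this correction, the DS is the larger component at every $x$, and the ratio of CS to DS momentum is at most $0.49$ for distributions in which a nearly equal division has been reported.
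\end{abstract}

\maketitle

The flavor structure of the nucleon sea is now known in some detail. Deep inelastic scattering established an excess of $\bar d$ over $\bar u$~\cite{nmc}, and Drell-Yan experiments have followed it to $x\approx0.4$~\cite{e866,seaquest}. Lattice QCD has reached the continuum limit at physical quark masses for both the connected and the disconnected contributions to the quark momentum fractions~\cite{etmc26}.

To compare these two sources of information, one must divide the antiquarks into the connected sea (CS) and the disconnected sea (DS) of the path-integral formalism~\cite{ld94,liu00}. Liu, Chang, Cheng and Peng~\cite{lccp} made the first such separation. They set $\bar u^{ds}+\bar d^{ds}=(s+\bar s)/R$ at all $x$, with $R$ a ratio of lattice moments. They found that the CS dominates at medium $x$ and carries about half of the momentum of $\bar u+\bar d$. An improved value of $R$~\cite{liang} and the global fit CT18CS~\cite{ct18cs}, which uses the same ansatz, led to the same conclusions. The ansatz requires the shape of the DS to be independent of the mass of the struck quark. Leinweber and Thomas~\cite{lt} have also stressed that the CS and DS separately contain states forbidden by the Pauli principle, so that neither is obviously a probability.

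In this paper we show that the measured $\bar u(x)$ and $\bar d(x)$ restrict the separation strongly, with no input on the strange sea. Our starting point is Nachtmann's positivity argument~\cite{nachtmann,callan}, which constrains parton distributions when flavor SU(3) is exact. In that limit the DS equals $\bar s$, and our inequality reduces to one of his type. The new step is to apply the flavor decomposition to the Wick contractions of the theory with broken SU(3), where positivity is not automatic~\cite{bg}, and to determine the sign of every Fock-state contribution.

We take $m_u=m_d\equiv m_l$ and write
\begin{equation}
\bar u=\bar u^{cs}+\bar q^{ds},\qquad \bar d=\bar d^{cs}+\bar q^{ds}.
\end{equation}
At leading twist, the two terms are the connected and disconnected insertions of the antiquark number density in the proton three-point function~\cite{liu00,liu20}. Let $\chi=(ud-du)u/\sqrt2$ be the flavor tensor of the proton source. The operator that removes an antiquark of flavor $f$ is the source of a fourth quark line. A Wick contraction joins the four sources to the four sinks by a permutation $\pi\in S_4$, so that
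\begin{equation}\label{wick}
\bar q_f(x)=\langle\chi\otimes f|A(x)|\chi\otimes f\rangle,\quad
A=\sum_{\pi\in S_4}a_\pi(x)\,\pi .
\end{equation}
Here $\pi$ permutes flavor indices. The coefficient $a_\pi$ contains the propagators, the fermion signs and the gauge average with all sea determinants, and is independent of $f$. The DS is the sum of the terms with $\pi(4)=4$. These are precisely the terms that survive when $f$ is given a third label $l$, orthogonal to $u$ and $d$. Hence $\bar q^{ds}=\bar q_l$. This label carries the light mass and adds no determinant.

The operator $A$ commutes with U(3) rotations of the labels $u,d,l$, whatever the strange mass may be. The tensor $\chi$ generates an octet, and $8\otimes3=15\oplus\bar6\oplus3$, with Young diagrams $\rho=[31],[22],[211]$. Each occurs once, so Schur's lemma gives
\begin{equation}\label{schur}
\bar q_f(x)=\sum_\rho\omega_\rho(f)\,\phi_\rho(x).
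\end{equation}
In this equation $\phi_\rho=\langle v_\rho|A|v_\rho\rangle$ for any unit vector $v_\rho$ in the channel $\rho$, and $\omega_\rho(f)$ is the squared norm of the projection of $\chi\otimes f$ on that channel.

The weights follow from the Jucys--Murphy elements $J_k=\sum_{i<k}(ik)$, where $(ik)$ is a transposition. On the Young basis vector of a standard tableau, $J_k$ equals the content $c=\text{column}-\text{row}$ of the box that holds $k$~\cite{jucys,murphy}. Thus $J_4=2,0,-2$ in the three channels. In the state $\chi\otimes f$, the mean of $J_4$ is the number of valence quarks of flavor $f$. For $f=u$ it is $2$, so only $[31]$ occurs. For $f=d$ it is $1$, and $[211]$ is absent because only two labels appear. For $f=l$, every permutation that moves the fourth index has zero mean, so $\langle J_4\rangle=0$ and $\langle J_4^2\rangle=3$. Together with $\sum_\rho\omega_\rho=1$, these conditions give Table~\ref{weights}.

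\begin{table}[htbp]
\caption{Weights $\omega_\rho(f)$ of the three spectator channels.}
\label{weights}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $[31]$ & $[22]$ & $[211]$\\
\hline
$\bar u$ & $1$ & $0$ & $0$\\
$\bar d$ & $1/2$ & $1/2$ & $0$\\
$\bar q^{ds}$ & $3/8$ & $1/4$ & $3/8$\\
\hline
\end{tabular}
\end{center}
\end{table}

Two of the channels are measured, since $\phi_{[31]}=\bar u$ and $\phi_{[22]}=2\bar d-\bar u$. With $w\equiv\frac38\phi_{[211]}$, we obtain
\begin{align}
\bar q^{ds}(x)&=\tfrac12\bar d(x)+\tfrac18\bar u(x)+w(x),\label{ds}\\
\bar u^{cs}(x)+\bar d^{cs}(x)&=\tfrac34\bar u(x)-2w(x).\label{cs}
\end{align}
The separation therefore rests on a single function, the density of antiquarks whose spectators have the flavor symmetry $[211]$. This symmetry cannot be formed from $u$ and $d$ quarks, and the sign of $w$ has to be found by a separate argument.

For this purpose we use light-front quantization with ultraviolet and small-$k^+$ cutoffs~\cite{bpp}, and denote by $N$ the number of sea flavors of mass $m_l$. The proton is produced by evolving the three-quark source with $e^{-\tau P^-}$. With the cutoffs in place the series for this operator converges, and we keep all orders. What follows holds for each $\tau$, so the inequalities also hold in the ground-state limit.

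No vertex changes flavor. In each term of the evolved state, a light line therefore runs from the source to a final quark, or joins a final quark to a final antiquark, or closes on itself. The state then has the form
\begin{multline}\label{fock}
|\Psi\rangle=\sum_{n\ge0}\frac1{n!}\sum_{\xi,\eta,e}\psi_n(\xi;\eta;e)\,
\chi^{abc}\,b_a^\dagger(\xi_1)b_b^\dagger(\xi_2)b_c^\dagger(\xi_3)\\
\times\prod_{k=4}^{n+3}\Big[\sum_{i=1}^N b_i^\dagger(\xi_k)d_i^\dagger(\eta_k)\Big]|e\rangle .
\end{multline}
The variables $\xi_k$ and $\eta_k$ specify the momentum, helicity and color of the light quarks and antiquarks. The orthonormal states $|e\rangle$ contain any number of gluons and heavier quarks. The amplitude $\psi_n$ includes all closed loops, has no light-flavor index, and is symmetric under permutations of the $n$ pairs.

The distribution $\bar q_f$ is the squared norm of $d_f|\Psi\rangle$, divided by $Z=\langle\Psi|\Psi\rangle$. By the pair symmetry, the removed antiquark can be assigned to pair $4$, and the $(n-1)!$ contractions of the other antiquarks contribute equally. The quarks are then contracted by a permutation $\sigma\in S_{n+3}$. Each cycle of $\sigma$ that avoids $1,\dots,4$ is a closed flavor loop and gives a factor $N$. Let $L(\sigma)$ be the number of such cycles. Deleting $5,\dots,n+3$ from the other cycles leaves the permutation $\pi$ of Eq.~(\ref{wick}), which we indicate by $\sigma\to\pi$. Thus
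\begin{equation}\label{api}
a_\pi=\frac1Z\sum_{n\ge1}\frac1{(n-1)!}\sum_{\sigma\to\pi}N^{L(\sigma)}
\langle\psi_n|\delta_x\,U(\sigma)|\psi_n\rangle .
\end{equation}
Here $U(\sigma)$ is the unitary operator that permutes the $\xi_k$ and multiplies by the sign of $\sigma$. The non-negative operator $\delta_x$ fixes the momentum fraction of $\eta_4$ and commutes with every $U(\sigma)$.

The sum over $\sigma$ is done by Jucys's factorization~\cite{jucys}. For $k\ge5$, an element of $S_k$ is uniquely either $\sigma'$ or $\sigma'(ik)$, with $\sigma'\in S_{k-1}$ and $i<k$. The first choice adds a closed loop. The second inserts $k$ into an existing cycle and changes neither $L$ nor $\pi$. Induction on $k$ gives
\begin{equation}\label{jucyseq}
\sum_{\sigma\to\pi}N^{L(\sigma)}U(\sigma)=U(\pi)\,G,\quad
G=\prod_{k=5}^{n+3}\big[N+U(J_k)\big].
\end{equation}
Each $J_k$ with $k\ge5$ commutes with $S_4$. Hence $G$ commutes with the orthogonal projector $\Pi=\frac1{24}\sum_\pi U(\pi)\otimes\pi$, and
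\begin{equation}
\phi_\rho=\frac{24}Z\sum_{n\ge1}\frac{\langle\Phi_{n\rho}|\delta_x G|\Phi_{n\rho}\rangle}{(n-1)!},
\quad\Phi_{n\rho}=\Pi(\psi_n\otimes v_\rho).
\end{equation}
The irreducible representations of $S_4$ are self-dual, so $\Phi_{n\rho}$ has symmetry type $\rho$ under $U(S_4)$. We split it into orthogonal components $\Phi_{\lambda\rho}$ of type $\lambda$ under $U(S_{n+3})$. In every tableau that occurs in $\Phi_{\lambda\rho}$, the entries $1,\dots,4$ fill $\rho$ and the others fill $\lambda/\rho$. The operator $G$ is therefore a number on this component, and we arrive at
\begin{align}
\phi_\rho(x)&=\sum_{\lambda\supseteq\rho}\Big[\prod_{\text{boxes of }\lambda/\rho}(N+c)\Big]\,p_{\lambda\rho}(x),\label{main}\\
p_{\lambda\rho}(x)&=\frac{24\,\langle\Phi_{\lambda\rho}|\delta_x|\Phi_{\lambda\rho}\rangle}{Z\,(n-1)!}\ \ge\ 0 .\nonumber
\end{align}
The diagram $\lambda$ has $n+3$ boxes and describes the flavor symmetry of all the light quarks in the Fock state. Equations~(\ref{ds}), (\ref{cs}) and (\ref{main}) hold for arbitrary masses of the heavier quarks.

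The signs can now be read off. As a check, take $N=2$ and $\rho=[31]$ or $[22]$. A third row brings the factor $N-2=0$, and all factors in the first two rows are positive. This reproduces the isospin conditions $\bar u\ge0$ and $2\bar d\ge\bar u$. For $\rho=[211]$ there are three conclusions.

(i) For $n=1$ the product is empty. Every Fock state with one light pair, and any number of gluons and heavier pairs, gives a non-negative contribution to $w$.

(ii) If $m_s=m_l$, the same diagrams can be summed with $N=3$. A fourth row then brings the factor $N-3=0$, and all factors in the first three rows are positive. Hence $w\ge0$ with all Fock states included.

(iii) In the physical case $N=2$, the added boxes in the first three rows have $c\ge-1$ and give positive factors. A second box in the fourth row gives zero. The first boxes of rows $4,5,\dots$ give $-1,-2,\dots$. A weight is therefore negative if and only if $\lambda$ has a single box in its fourth row and an even number of rows. The smallest such diagram is $[2111]$, which requires two light pairs.

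We denote by $w_-\ge0$ the magnitude of the total contribution of the negative terms in (iii) to $w$. We also denote by $w_0\ge0$ the value that $w$ takes when the mass in the strange determinant is lowered to $m_l$. With $\epsilon\equiv\max(-w,0)$, our result for the physical proton is
\begin{gather}
\bar u^{cs}(x)+\bar d^{cs}(x)\le\tfrac34\,\bar u(x)+2\epsilon(x),\label{bound}\\
\epsilon\le\min\big(w_-,\,|w-w_0|\big).\label{eps}
\end{gather}
When $\epsilon=0$, the bound can be written as
\begin{equation}\label{ratio}
\bar u^{cs}+4\bar d^{cs}\le3\bar q^{ds},\quad\text{or}\quad
\frac{\bar u^{cs}+\bar d^{cs}}{\bar u^{ds}+\bar d^{ds}}\le\frac3{1+4r},
\end{equation}
where $r=\bar d/\bar u$. The second ratio is at most $3/5$ wherever $\bar d\ge\bar u$. An equal division would require $r=1/2$, the lowest value that isospin allows. Since $\delta_x$ may include a helicity projector, the same statements hold for each antiquark helicity.

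Flavor symmetry and positivity allow no stronger result. The three symmetry components of $\psi_1$ can be chosen independently, and its $[211]$ component drops out of the two-flavor state~(\ref{fock}). At fixed $\bar u$ and $\bar d$, one-pair states can thus give $w$ any non-negative value, including zero. A $[2111]$ component of $\psi_2$ also drops out of the state, but it lowers $w$. The correction $\epsilon$ therefore cannot be removed without dynamical information.

We have not proved that $\epsilon$ vanishes at the physical strange mass, but it is strongly restricted. The two-pair diagrams $[311]$, $[221]$ and $[2111]$ have weights $4$, $2$ and $-1$. Even the two-pair contribution alone is non-negative unless $[2111]$ holds more than two thirds of its density. Moreover, $w-w_0$ involves $m_s$ only through an additional closed loop, which is attached by gluons to both the nucleon and the struck line. In the usual power counting~\cite{witten}, it vanishes with $m_s-m_l$ and is of order $1/N_c$ relative to the DS. By contrast, replacing the light DS by the strange sea changes the mass of the struck quark itself, and this error has no $1/N_c$ suppression.

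The signs above refer to the cutoff densities. Their use for $\overline{\rm MS}$ distributions at perturbative scales is subject to the same qualification as other positivity bounds~\cite{cfh,crs}. Leading-order evolution preserves the bound. Indeed, $\bar u$, $\bar d$ and $\bar q^{ds}$ obey the same equation at this order~\cite{liu17}, so Eq.~(\ref{ds}) gives
\begin{equation}
\frac{\partial w}{\partial\ln Q^2}=\frac{\alpha_s}{2\pi}\Big[P_{qq}\otimes w+\tfrac38P_{qg}\otimes g\Big].
\end{equation}
The gluon term is non-negative, as is the non-singlet kernel $E$ that evolves from $Q_0$ to $Q>Q_0$. It follows that $w(Q)\ge E\otimes w(Q_0)$ and $\epsilon(Q)\le E\otimes\epsilon(Q_0)$. If $\epsilon$ vanishes at one scale, it vanishes at all higher scales. Otherwise its momentum decreases at least as fast as that of a valence distribution.

The pion cloud provides an independent check. We work at one loop in the two-flavor chiral theory and keep the valence antiquark of the meson. All contributions with a spin-$1/2$ intermediate baryon then have a common $x$ dependence. In units where $n\pi^+$ has weight $(D+F)^2$, one has $\bar u=\frac14(D+F)^2$ and $\bar d=\frac54(D+F)^2$. An $l$ antiquark occurs in the light analogs of $\Lambda K$ and $\Sigma K$, whose couplings are known~\cite{leinweber,lt}. It also occurs in the $l\bar l$ meson component that is generated when the flavor singlet is removed, with amplitude $-(3F-D)/2$. The sum is
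\begin{equation}
\bar q^{ds}=\tfrac16(D+3F)^2+\tfrac32(D-F)^2+\tfrac14(3F-D)^2 .
\end{equation}
Subtracting $\frac12\bar d+\frac18\bar u=\frac{21}{32}(D+F)^2$ leaves a perfect square,
\begin{equation}
w=\tfrac1{96}(21F-11D)^2 ,
\end{equation}
in agreement with (i). For $D=0.77$ and $F=0.50$, this is only $4\%$ of $\bar q^{ds}$. For spin-$3/2$ intermediate baryons, the Clebsch--Gordan coefficients give $\bar u:\bar d:\bar q^{ds}=8:4:3$, so that $w=0$. The pion cloud thus comes close to saturating the bound.

It is worth noting that the $\pi N$ contribution to $\bar u^{cs}$ is $-\frac{13}{32}(D+F)^2-w$, which is negative. More generally, $w\ge0$ implies $\bar u^{cs}\le(7\bar u-4\bar d)/8$, which is negative for $r>7/4$. The CS should therefore not be required to be a probability, as it was in Ref.~\cite{lccp}.

We now compare the bound with the existing separations, neglecting $\epsilon$. The momentum fractions are listed in Table~\ref{moments}. For the three sets used in Ref.~\cite{lccp}, we need only $\langle x\rangle_{\bar u}\le\langle x\rangle_{\bar d}$. The ratios reported there exceed the resulting limit by about one standard deviation. For CT18CS, the central values of $\langle x\rangle$ are $0.0120$, $0.0197$ and $0.0167$ for $\bar u^{cs}$, $\bar d^{cs}$ and $\bar q^{ds}$, respectively~\cite{ct18cs}. The totals $\langle x\rangle_{\bar u}=0.0287$ and $\langle x\rangle_{\bar d}=0.0364$ allow a ratio of at most $0.49$, compared with the fitted $0.95$. The two sides of the first inequality in Eq.~(\ref{ratio}) are in the ratio $1.8$ for this fit. To accommodate its central values, the strange determinant alone would have to raise that ratio by at least $80\%$.

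\begin{table}[tbp]
\caption{Momentum fractions of the CS and DS in $\bar u+\bar d$. The first three columns are from Ref.~\cite{lccp}, at $Q^2=2.5\,{\rm GeV}^2$. The last contains central values from Ref.~\cite{ct18cs}, at $Q=1.3$~GeV. The lower block follows from Eq.~(\ref{bound}) with $\epsilon=0$ and the central values of the totals.}
\label{moments}
\begin{center}
\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
 & CT10 & CTEQ6 & MSTW08 & CT18CS\\
\hline
Total & 0.0639(14) & 0.0614(14) & 0.0690(11) & 0.0651\\
CS & 0.0294(54) & 0.0281(54) & 0.0347(53) & 0.0317\\
CS/DS & 0.86(29) & 0.85(30) & 1.02(32) & 0.95\\
\hline
\hline
CS $\le$ & 0.0240 & 0.0230 & 0.0259 & 0.0215\\
DS $\ge$ & 0.0399 & 0.0384 & 0.0431 & 0.0436\\
CS/DS $\le$ & 0.60 & 0.60 & 0.60 & 0.49\\
\hline
\end{tabular}
\end{center}
\end{table}

The conflict is sharper in the $x$ dependence. Near $x=0.1$, the CS of Ref.~\cite{lccp} is about four times $\bar d-\bar u$. The bound allows a factor of at most $3/[4(r-1)]$, which is about $1.9$ for $r\approx1.4$~\cite{e866}. In CT18CS, the DS falls faster than the CS by almost four powers of $1-x$. By Eq.~(\ref{ds}), this requires $w\to-(\frac12\bar d+\frac18\bar u)$ as $x\to1$. The negative multi-pair terms would then have to cancel all positive contributions to the DS, in the region where counting rules favor the lowest Fock state~\cite{bbs}.

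The strange sea is affected as well. Combined with $w\ge0$, the proportionality ansatz would force $(s+\bar s)/(\bar u+\bar d)\ge5R/8\approx0.5$ wherever $\bar d\ge\bar u$. A fall of this ratio below that value must be attributed to the quark mass in the loop and cannot be explained by the CS. The lattice ratio itself can be used without any assumption about shapes. If DS quarks and antiquarks carry equal momenta, as in Refs.~\cite{lccp,ct18cs}, then
\begin{equation}\label{strange}
\langle x\rangle_{s+\bar s}\ge R\Big(\langle x\rangle_{\bar d}+\tfrac14\langle x\rangle_{\bar u}\Big).
\end{equation}
At $1.3$~GeV, $R=0.822(69)(78)$~\cite{ct18cs} gives a lower limit of $0.036(5)$, where the error is that of $R$. The CT18CS value is $0.027$. The lattice results $\langle x\rangle_{s+\bar s}=0.052(12)$~\cite{etmc20} and $R=0.795(79)(77)$~\cite{liang} at $2$~GeV correspond to a DS momentum of $0.065(18)$. This is consistent with the lower limits of about $0.04$ in Table~\ref{moments}.

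For future global analyses, Eq.~(\ref{schur}) suggests parametrizing the three functions $\phi_\rho$ as non-negative and leaving the strange sea independent. A lattice value of $\langle x\rangle_{\bar q^{ds}}$ then fixes $\langle x\rangle_w$ through Eq.~(\ref{ds}). For $w\ge0$ and any interval $I$, Eq.~(\ref{cs}) gives
\begin{equation}\label{window}
0\le\int_I dx\,x\Big[\tfrac34\bar u-\bar u^{cs}-\bar d^{cs}\Big]\le2\langle x\rangle_w .
\end{equation}
One lattice moment thus brackets the CS momentum in every range of $x$. The assumption $\epsilon=0$ can be tested by computing the disconnected moments and their dependence on the sea strange mass.

In summary, we have reduced the separation of the connected and disconnected seas to one function $w(x)$, and have determined the sign of every Fock-state contribution to it for arbitrary strange mass. This gives the optimal bound $\bar u^{cs}+\bar d^{cs}\le\frac34\bar u$, which is proved for all states with one light pair and for three degenerate sea flavors. At physical masses it holds up to the correction in Eq.~(\ref{eps}), whose size remains to be computed. Unless this correction is large, the DS makes up at least $5/8$ of $\bar u+\bar d$ wherever $\bar d\ge\bar u$, and carries at least about two thirds of its momentum.

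\end{document}
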